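\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\hf}{\tfrac12}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Conformally invariant differential operators on superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study conformally invariant differential operators on $\mR^{m|2n}$ between functions with values in simple $\osp(m|2n)$-modules. The first order operators are classified for arbitrary simple modules, which solves the problem of extending Fegan's classification to superspace. For finite dimensional modules the operators of all orders are classified. For arbitrary simple modules every order is reduced to order at most three, and the classification is completed unless the reduction ends at one of four explicit pairs of conformal weights. In all classified cases the operator between two given function spaces is unique up to a scalar. For highest weight modules its existence is decided by the poles of explicit rational functions.
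\end{abstract}

\section{Introduction}

This paper deals with the classification of conformally invariant differential operators on flat superspace $\mR^{m|2n}$. On $\mR^m$, and for finite dimensional representations, this problem has a complete solution. Fegan \cite{Fe} found one first order operator for every summand of $\mC^m\otimes V$. The operators of higher order follow from the work of Boe and Collingwood \cite{BC}, and they can be generated from a few basic ones by the translation principle, see \cite{ER,ES}.

Coulembier and De Bie \cite{CD} constructed the super Dirac operator, proved its invariance under $\osp(m+1,1|2n)$ and posed the problem of classifying the first order operators on superspace. Their example exhibits two obstacles. Super spinors are infinite dimensional, like the symplectic spinors in \cite{Kr}, and the tensor product $\mC^{m|2n}\otimes V$ need not be completely reducible. In higher order a third obstacle appears. The classical translation principle isolates simple summands by their central characters, and this fails for atypical modules.

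We solve the first order problem and then treat all orders. Put $M=m-2n$ and consider operators from $V$-valued functions of conformal weight $a+M/2$ to $W$-valued functions of conformal weight $b+M/2$. Their order is $b-a$. We call the pair $(a,b)$ \emph{mixed} if
\[
2a\in\mZ,\qquad a<0<b,\qquad a+b\neq0 .
\]
This never happens in first order. Our main result, Theorem \ref{main}, classifies the invariant operators
\begin{itemize}
\item for all finite dimensional simple modules $V,W$ and all pairs $(a,b)$;
\item for arbitrary simple modules $V,W$ and all pairs $(a,b)$ which are not mixed.
\end{itemize}
In these cases the space of operators has dimension zero or one, and the dimension is given by a recursion of at most $b-a$ steps. For highest weight modules, with respect to any Borel subalgebra, each step is made explicit in Theorem \ref{hw}. The first statement is the superspace version of the Boe--Collingwood classification. For infinite dimensional modules and mixed pairs we reduce the problem to four pairs of order two and three, which we do not classify.

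The main tool is the resolvent of the Casimir operator on $\mC^{m|2n}\otimes V$. We show that the image of its leading Laurent coefficient at a pole is exactly the sum of the targets of the first order operators of the corresponding weight. The same coefficient, formed for the conformal algebra, replaces the projection onto a central character in the translation principle.

Several ingredients have predecessors. The relations \eqref{brauer} are those of Nazarov \cite{Na}, and Lemma \ref{bubble} is a form of the generating function identities in \cite{Na,SW}. For Lie algebras, Lemma \ref{corner} and the computation of minimal polynomials from it are due to Protsak \cite{Pr}. For highest weight modules and $j\notin\{0,\pm\frac12\}$, the simple socles in Theorem \ref{first} are the phenomenon known from $\mathfrak{sl}_2$-categorification \cite{CR} and from $\mathfrak{gl}(m|n)$ \cite{Ku}. The categorical actions behind the three exceptional values are studied in \cite{BSW,GRS}, and translation functors on finite dimensional orthosymplectic modules in \cite{GS}. The idea of obtaining a socle as the image of a normalized intertwiner comes from \cite{KKKO}. The proofs below do not depend on these results.

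Section \ref{prel} reformulates the problem in terms of induced modules and collects the identities for the resolvent. The first order operators are classified in Section \ref{secfirst} and described by highest weights in Section \ref{sechw}. The translation principle is proved in Section \ref{sectrans}. It leaves a few operators of order two and three, which are the subject of Sections \ref{seclap} and \ref{secfin}. The results are assembled in Section \ref{secmain}.

\section{Preliminaries}\label{prel}

We assume $m>2$ and write $E=\mC^{m|2n}$ and $\mk=\osp(E)$. Modules are complex supermodules, morphisms are even and the sign rule is understood. Odd operators are covered by changing the parity of the target. By Dixmier's lemma the endomorphisms of a simple module are scalars. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{Invariant operators and induced modules}

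Let $\hat E=\mC v_+\oplus E\oplus\mC v_-$, where $v_\pm$ are even isotropic vectors, orthogonal to $E$, with $(v_+,v_-)=1$. The complexified algebra of conformal Killing fields is
\[
\mg=\osp(\hat E)=\mg_{-1}\oplus(\mk\oplus\mC H)\oplus\mg_1,\qquad Hv_\pm=\pm v_\pm,
\]
see \cite[Section 7]{CD}. Here $H$ is the Euler field and $\mg_{-1}\cong E$ consists of the translations. Objects associated with $\mg$ carry a hat.

The Jacobian of $\xi\in\mg$ is the sum of a scalar function $\lambda_\xi$ and a $\mk$-valued function $\varrho_\xi$. For a $\mk$-module $V$, let $\cE(V,a)$ be the space $\cO(\mR^{m|2n})\otimes V$ on which $\xi$ acts by $\xi+w\lambda_\xi+\varrho_\xi$, with conformal weight $w=a+M/2$. We write
\[
h(V,a;W,b)
\]
for the dimension of the space of $\mg$-invariant differential operators $\cE(V,a)\to\cE(W,b)$ with coefficients in $\cO(\mR^{m|2n})\otimes\Hom(V,W)$.

Let $N_a(V)=S(E)\otimes V$ be the $\mg$-module induced from $V$, where $\mg_1$ acts on $V$ by zero and $H$ by $a-M/2$. The functor $N_a$ is exact and fully faithful.

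\begin{lemma}\label{dict}
The invariant operators $\cE(V,a)\to\cE(W,b)$ correspond bijectively to the morphisms $N_a(V)\to N_b(W)$. They vanish unless $k=b-a$ is a non-negative integer, which is then their order. Transposition gives a morphism $N_{-b}(W^*)\to N_{-a}(V^*)$, which is injective on $W^*$ if $W$ is simple and the operator is non-zero.
\end{lemma}

\begin{proof}
Translation invariant operators have constant coefficients. Invariance is then an identity between differential operators with polynomial coefficients. It can be tested on the distributions $\mC[\partial]\delta\otimes V$ supported at the origin, on which such operators act faithfully. These distributions form $N_a(V)$, since $\mg_1$ kills $\delta\otimes V$ and $H$ acts on it by $w-M$. Conversely, a morphism commutes with the partial derivatives and with $H$, so it is a homogeneous operator of order $k$.

As $\operatorname{div}\xi=M\lambda_\xi$, formal transposition replaces $w$ by $M-w$. On $\delta\otimes W^*$ the transposed operator is, up to sign, the transpose of the symbol $S^kE\otimes V\to W$. A non-zero symbol is surjective if $W$ is simple.
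\end{proof}

\subsection{The resolvent of the Casimir operator}

Let $s$ be the graded flip on $E\otimes E$, let $\cap:E\otimes E\to\mC$ be the metric and $\cup:\mC\to E\otimes E$ its inverse, and put $e=\cup\cap$. For $\eta=\pm1$, a tensor $t$ is \emph{$\eta$-symmetric} if $st=\eta t$. By the braid relation,
\begin{equation}\label{braid}
\text{a $3$-tensor which is $\eta$-symmetric in one adjacent pair and $(-\eta)$-symmetric in the other is zero.}
\end{equation}
Let $\Omega\in\mk\otimes\mk$ be the invariant tensor which acts on $E\otimes E$ as $s-e$, and let $C$ be the corresponding Casimir element. For a module $X$ we define
\[
y=y_X=\Omega+\tfrac{M-1}2=\hf(C_{E\otimes X}-1\otimes C_X)\qquad\text{on } E\otimes X .
\]
On $E\otimes E\otimes X$ we put $y_1=1\otimes y_X$ and $y_2=y_{E\otimes X}$. The definition, naturality and the invariance of the metric give
\begin{equation}\label{brauer}
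y_2=sy_1s+s-e,\qquad y_1y_2=y_2y_1,\qquad (y_1+y_2)\cup=0,\qquad \cap(y_1+y_2)=0 .
\end{equation}

A morphism $N_{b-k}(V)\to N_b(W)$ is a $\mk$-morphism from $V$ to the vectors of $S^kE\otimes W$ killed by $\mg_1$. The bracket of $\mg_1\cong E$ with $\mg_{-1}\cong E$ shows that $\mg_1$ acts by the map $H-\Omega=b-\frac12-y$ for $k=1$, and by $(b-\frac32-y_2)+s(b-\frac12-y_1)$ for $k=2$. By \eqref{brauer}, the vectors $t$ killed by $\mg_1$ are therefore given by
\begin{equation}\label{sing}
yt=(b-\hf)t\quad(k=1),\qquad\qquad (y_1-b+\tfrac32)t=\hf et\quad(k=2).
\end{equation}

We call $X$ \emph{admissible} if $y_X$ satisfies a polynomial equation. This depends only on the annihilator of $X$. Verma modules are admissible, because their tensor product with $E$ has a finite Verma filtration. By the theorems of Duflo \cite{Du} and Musson \cite{Mu}, the annihilator of any simple $\mk$-module is that of a simple highest weight module. Hence simple modules are admissible.

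\begin{definition}
\rm Let $X$ be admissible and $j\in\mC$. Then $F_jX$ is the generalized $j$-eigenspace of $y$, and $\vp_j(X)$ is the order of the pole of $G(u)=(u-y)^{-1}$ at $j$. The leading Laurent coefficient of $G(u)$ at $j$ is denoted by $A_j(X)$. We put $I_j(X)=\operatorname{Im}A_j(X)$ if $\vp_j(X)>0$, and $I_j(X)=0$ otherwise.
\end{definition}

Thus $A_j=(j-y)^{-1}$ if $\vp_j=0$. Otherwise $A_j$ is $(y-j)^{\vp_j-1}$ on $F_jX$ and zero on the other generalized eigenspaces. We have $\vp_j(X^*)=\vp_j(X)$, since $y_{X^*}$ is the transpose of $y_X$. A morphism $f:X\to E\otimes Y$ has a \emph{mate} $(\cap\otimes1)(1\otimes f):E\otimes X\to Y$. By \eqref{brauer}, taking mates gives
\begin{equation}\label{adj}
\Hom(X,F_{-j}Y)\cong\Hom(F_jX,Y).
\end{equation}

Write $G_l=(u-y_l)^{-1}$. The first relation in \eqref{brauer} gives $G_1s=sG_2-G_1(1-e)G_2$, and hence
\begin{equation}\label{star}
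sG_1s\,(1-eG_2)=(1-sG_1)\,G_2 .
\end{equation}
We put
\[
\Gamma(u)=G_1(u)\cup,\qquad \Gamma_j(X)=(1\otimes A_j(X))\cup,\qquad \omega(u)=1-\frac1{2u}+\cap\,\Gamma(u).
\]
The coefficients of $\omega(u)$, as a series in $u^{-1}$, are central elements of $U(\mk)$.

\begin{lemma}\label{bubble}
On every module we have
\begin{equation}\label{sym}
\Big(s+\frac1{2u}\Big)\Gamma(u)=-\omega(u)\,\Gamma(-u),\qquad \omega(u)\omega(-u)=1-\frac1{4u^2}.
\end{equation}
Let $X\ne0$ be admissible and let $\omega$ be scalar on $X$. There is exactly one sign $\tau=\tau(X)\in\{\pm1\}$ for which $\Gamma_{-\tau/2}(X)$ is $\tau$-symmetric, and
\begin{equation}\label{order}
\ord_{j}\omega=\vp_{-j}(X)-\vp_j(X)+[\,j=-\tau/2\,]\qquad\text{for all } j\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{star} to $\cup$, using $G_2\cup=-\Gamma(-u)$ and $2uG_1G_2\cup=\Gamma(u)-\Gamma(-u)$. This gives the first identity with $-u$ in place of $u$. Applying it twice gives the second.

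The operator $s+\frac1{2u}$ is regular and invertible at $j\notin\{0,\pm\frac12\}$, which proves \eqref{order} there. At $j=-\eta/2$ its value is $s-\eta$ and its inverse has a simple pole. So the order of the left-hand side of \eqref{sym} is $1-\vp_j$ if $\Gamma_j$ is $\eta$-symmetric and $-\vp_j$ otherwise. The orders of $\omega$ at $\frac12$ and $-\frac12$ add up to $1$, so the first case occurs for exactly one $\eta$.
\end{proof}

\subsection{Comparison of $\osp(E)$ and $\osp(\hat E)$}

In the next lemma $E$ may have any dimension, and $v_\pm$ may be both even ($\sigma=1$) or both odd ($\sigma=-1$).

\begin{lemma}\label{corner}
Let $Z$ be an $\osp(\hat E)$-module generated by an $H$-eigenspace $X$ which is killed by the elements of positive degree. Let $\pi:\hat E\otimes Z\to\hat E\otimes X$ be the projection along the other $H$-eigenspaces of $Z$. Then $\hat y$ acts on $v_+\otimes X$ by a scalar $c$. With $\gamma(u)=1+\sigma/(u-c)$ we have
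\[
\pi\,\hat G(u)=\gamma(u)\,G_X(u)\quad\text{on } E\otimes X,\qquad\qquad
\hat\omega(u)=\frac{\gamma(u)}{\gamma(-u)}\,\omega(u)\quad\text{on } X.
\]
\end{lemma}

\begin{proof}
Only the component of $\hat\Omega$ along $H\otimes H$ acts on $v_+\otimes X$, which gives the first claim. For $\xi\in E$ let $Y_\xi$ be the element of degree $-1$ with $Y_\xi v_+=\xi$. Define $\theta(\xi\otimes z)=Y_\xi(v_+\otimes z)$ for $z\in X$. Then $\hat y\theta=c\theta$ and $\pi\theta=1$. For $p\in E\otimes X$ we claim that
\[
\hat yp=yp+\sigma\theta(p).
\]
Indeed, $\Omega$ and the constant in $\hat y$ contribute $(y+\sigma)p$. The only other contribution comes from the component of $\hat\Omega$ of bidegree $(1,-1)$. It equals $\sigma(\theta(p)-p)$, as one checks on the faithful module $\hat E$, where $\hat\Omega=s-e$. It follows that $\hat Gp=Gp+\frac{\sigma}{u-c}\theta(Gp)$, which proves the first formula.

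Let $g_\pm(u)$ be the action of $\pi\hat G(u)$ on $v_\pm\otimes X$, so that $\gamma=1+\sigma g_+$. On $X$, the definition of $\hat\omega$ and equation \eqref{sym} give
\[
\hat\omega=1-\tfrac1{2u}+\sigma g_++\sigma g_-+\gamma\cdot\cap\,\Gamma,\qquad
g_-(u)+\tfrac1{2u}\,g_+(u)=-\hat\omega(u)\,g_+(-u).
\]
Eliminating $g_-$ yields the second formula.
\end{proof}

For $Z=N_a(X)$ we have $\sigma=1$ and $c=a+\frac12$, so that
\begin{equation}\label{hatomega}
\gamma(u)=\frac{u-a+\frac12}{u-a-\frac12},\qquad\qquad
\hat\omega(u)=\frac{(u+\frac12)^2-a^2}{(u-\frac12)^2-a^2}\;\omega(u).
\end{equation}

\section{First order operators}\label{secfirst}

The following theorem is the Fegan classification on superspace. It needs no assumption on $V$ other than simplicity.

\begin{theorem}\label{first}
Let $V$ be a simple $\mk$-module with $F_jV\neq0$.
\begin{enumerate}
\item[(i)] The module $I_j(V)$ is simple, or it is the sum of two non-isomorphic simple modules. It contains every simple submodule of $F_jV$, and every morphism from $F_jV$ to a simple module factors through $A_j(V)$. A simple module $W$ is a summand of $I_j(V)$ if and only if $V$ is a summand of $I_{-j}(W)$.
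\item[(ii)] If $I_j(V)$ is not simple, then $j=\eta/2$ with $\eta=\pm1$ and $\tau(V)=\eta$. Both summands $W$ satisfy $\tau(W)=-\eta$ and $I_{-j}(W)\cong V$.
\item[(iii)] For a summand $W$ of $I_j(V)$, the difference $\vp_j(V)-\vp_j(W)$ is $0$ if $j=0$, is $2$ if $j=\tau(W)/2$, and is $1$ otherwise.
\end{enumerate}
For all simple modules $V,W$ and all $a\in\mC$ we have
\begin{equation}\label{fegan}
h(V,a;W,a+1)=[\,W\text{ is a summand of } I_{-a-1/2}(V)\,].
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $p:F_jV\to W$ be a surjection onto a simple module, extended by zero to $E\otimes V$. It is the mate of an injection $f:V\to F_{-j}W$. Since $C$ is scalar on $V$ and on $W$, we have $yf=-jf$. Put $\iota=1\otimes f$. Then $y_1\iota=-j\iota$, $y_2\iota=\iota y_V$ and $e\iota=\cup p$. Composing \eqref{star} with $\iota$ gives
\[
sG_1(u)s\Big(\iota-\frac{\cup\, p}{u-j}\Big)=\Big(1-\frac{s}{u+j}\Big)\,\iota\,G_V(u).
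\]
At $u=j$ the left-hand side has a pole of order $\vp_j(W)+1$, with leading coefficient $-s\Gamma_j(W)p$.

If $j\notin\{0,\pm\frac12\}$, the factor $1-\frac s{u+j}$ is regular and invertible at $j$. If $j=0$, it has a simple pole with invertible residue. In both cases we obtain $\ker A_j(V)=\ker p$ and the formula in (iii).

If $j=\eta/2$, the factor has the value $1-\eta s$. Its inverse has a simple pole, with residue a non-zero multiple of $1+\eta s$. By Lemma \ref{bubble}, $(1+\eta s)\Gamma_j(W)$ vanishes exactly when $\tau(W)=-\eta$. Hence, with a constant $\kappa\neq0$,
\begin{align}
\tau(W)=\eta:&&\vp_j(V)&=\vp_j(W)+2,&\iota A_j(V)&=\kappa(1+\eta s)\Gamma_j(W)p,\label{c1}\\
\tau(W)=-\eta:&&\vp_j(V)&=\vp_j(W)+1,&(1-\eta s)\iota A_j(V)&=\eta\,\Gamma_j(W)p.\label{c2}
\end{align}
In all cases $p$ factors through $A_j(V)$. Let $K$ be the kernel of the induced map $I_j(V)\to W$. Then $K=0$ except possibly in case \eqref{c2}, and in that case
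\begin{equation}\label{Ksym}
(1\otimes f)K\text{ consists of $\eta$-symmetric tensors.}
\end{equation}

The factorization of $p$ used only the simplicity of $V$ and $W$ and the relations among $s,\cup,\cap,y$. These relations are preserved when all arrows are reversed and $\cup$ is interchanged with $\cap$. The reversed argument shows that every simple submodule of $F_jV$ lies in $I_j(V)$.

\emph{Step 2.} The module $F_jV$ is finitely generated, so it has simple quotients. If $K=0$ for one of them, then $I_j(V)$ is simple. Suppose that $K\neq0$, so that $j=\eta/2$ and $\tau(W)=-\eta$.

By Step 1 we have $f(V)\subset I_{-j}(W)$, and we claim equality. Otherwise $I_{-j}(W)/f(V)$ has a simple quotient $V_1$, corresponding to an injection $f_1:W\to F_jV_1$. By \eqref{Ksym} for $-j$, the map $(1\otimes f_1)f$ is $(-\eta)$-symmetric. Then the non-zero space $(1\otimes1\otimes f_1)(1\otimes f)K$ contradicts \eqref{braid}.

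Consequently $A_{-j}(W)=fp'$ for some $p':F_{-j}W\to V$. This is the mate of a morphism $f':W\to F_jV$, and $\Gamma_{-j}(W)=(1\otimes f)f'$. As $\tau(W)\neq\eta$, this map is not $\eta$-symmetric. By \eqref{Ksym} the submodule $f'(W)$ of $I_j(V)$ is not contained in $K$. Hence $I_j(V)=f'(W)\oplus K$.

So every surjection of the finitely generated module $I_j(V)$ onto a simple module splits, and $I_j(V)$ is semisimple of finite length. The above applies to each summand $W$. It has multiplicity one, because $\Hom(F_jV,W)\cong\Hom(V,F_{-j}W)$ and $I_{-j}(W)\cong V$.

\emph{Step 3.} It remains to show that $K$ is simple and that $\tau(V)=\eta$. For a summand $g:W'\to K$ let $t_{W'}:V\to E\otimes K\subset E\otimes E\otimes V$ be the restriction of $1\otimes g$ to $I_{-j}(W')\cong V$. The maps $t_{W'}$ are linearly independent. By \eqref{Ksym} and \eqref{braid}, no non-zero linear combination of them is $(-\eta)$-symmetric.

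Now apply Step 1 to the mate $F_{-j}W'\to V$ of $g$. If $\tau(V)=-\eta$, then $t_{W'}$ is $(-\eta)$-symmetric by \eqref{c1}, which is impossible. So $\tau(V)=\eta$, and \eqref{c2} gives $(1+\eta s)t_{W'}\in\mC\,\Gamma_{-j}(V)$ for all $W'$. Hence there is only one $W'$.

The last claim of (i) now follows from \eqref{adj}. Equation \eqref{fegan} follows from \eqref{sing} and \eqref{adj}.
\end{proof}

In \cite[Section 8]{CD} it is suggested that coinciding conformal weights are tied to the failure of complete reducibility. The precise statement is that complete reducibility fails exactly at multiple poles.

\begin{corollary}
For a simple module $V$, the module $E\otimes V$ is completely reducible if and only if $\vp_j(V)\le1$ for all $j$. First order operators from $V$ to simple modules exist exactly at the conformal weights $w=\frac{M-1}2-j$, with $j$ an eigenvalue of $y$. There is one for each such weight, except that there can be two for $w\in\{\frac M2-1,\frac M2\}$.
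\end{corollary}

\begin{proof}
If $\vp_j(V)\le1$, then $F_jV=I_j(V)$. Conversely, $y$ is scalar on each simple submodule. The rest is \eqref{fegan}.
\end{proof}

\section{Highest weight modules}\label{sechw}

We now compute $\vp_j$, $I_j$ and $\tau$ from the highest weight. Every Borel subalgebra is upper triangular in a homogeneous basis
\[
v_1,\dots,v_\ell,\;(v_0),\;v_{-\ell},\dots,v_{-1}
\]
of $E$ in which $v_l$ is dual to $v_{-l}$. The vector $v_0$ is present only for odd $m$. Indices are always ordered as in this list. Let $\nu_l$ be the weight of $v_l$. For $l>0$ we put $\sigma_l=(\nu_l,\nu_l)$, which is $1$ for even and $-1$ for odd $v_l$. The simple module $L(\lambda)$ has highest weight vector $1_\lambda$, and we give $1_{\lambda+\nu_l}$ the parity of $v_l\otimes1_\lambda$. For $1\le l\le\ell$ define
\[
c_l=(\lambda,\nu_l)+\tfrac{M-1}2-\sum_{0<t<l}\sigma_t,\qquad
P_l(u)=\prod_{t=1}^l\Big(1+\frac{\sigma_t}{u-c_t}\Big),\qquad
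\omega_\lambda(u)=\Big(1-\frac{(-1)^m}{2u}\Big)\frac{P_\ell(u)}{P_\ell(-u)},
\]
\begin{equation}\label{gl}
g_l(u)=\frac{P_{l-1}(u)}{u-c_l},\qquad g_0(u)=\frac{P_\ell(u)}{u},\qquad
g_{-l}(u)=-\omega_\lambda(u)\,g_l(-u)-\frac{g_l(u)}{2u}.
\end{equation}

\begin{theorem}\label{hw}
The number $\vp_j(L(\lambda))$ is the largest order of a pole at $j$ among the functions \eqref{gl}. If it is positive, let $l$ be the first index at which it is attained and put $f_j\lambda=\lambda+\nu_l$. The summands of $I_j(L(\lambda))$ are the modules $L(\mu)$ with
\[
\mu=f_j\lambda\qquad\text{or}\qquad\lambda=f_{-j}\mu .
\]
The second alternative is needed only for $j=\pm\frac12$. On $L(\lambda)$ we have $\omega=\omega_\lambda$, so that \eqref{order} determines $\tau(L(\lambda))$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{corner} successively to the pairs $v_{\pm1},\dots,v_{\pm\ell}$. The process ends with the zero space, where $\omega=1-\frac1{2u}$, or with $\mC v_0$, where $y=0$ and $\omega=1+\frac1{2u}$. We find $\omega=\omega_\lambda$. We also find that, for $l\ge0$, the function $g_l$ is the coefficient of $v_l\otimes1_\lambda$ in $G(u)(v_l\otimes1_\lambda)$. By \eqref{sym} the same holds for $l<0$.

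Let $F_jL(\lambda)\ne0$. The vectors $v_l\otimes1_\lambda$ generate $E\otimes L(\lambda)$, so there is a first $l$ for which $z=A_j(v_l\otimes1_\lambda)$ is non-zero. This vector is killed by all positive root vectors. If we write $z=\sum v_t\otimes z_t$, the last non-zero $z_t$ has the same property, so it is a multiple of $1_\lambda$ and $t=l$. Thus $l$ is the first index for which $g_l$ has a pole of order $\vp_j$. As $I_j$ is semisimple, $z$ generates a summand $L(\lambda+\nu_l)$.

By Theorem \ref{first}, $L(\mu)$ is a summand of $I_j(L(\lambda))$ if and only if $L(\lambda)$ is a summand of $I_{-j}(L(\mu))$. In that case at least one of these two modules is simple, which proves the criterion.
\end{proof}

\begin{remark}\label{spinor}
\rm For the super spinor module $\mS$ of \cite{CD} with $(\lambda,\nu_l)=\frac12$ for all $l>0$, the products telescope:
\[
g_l=\frac1{u-M/2},\qquad g_0=\frac{u-1/2}{u(u-M/2)},\qquad g_{-l}=\frac{u-1}{u(u-M/2)}.
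\]
For $M\ne0$ the two poles give the Dirac operator at $w=\frac{M-1}2$ and the twistor operator at $w=-\frac12$. For $M=0$ they merge into a double pole. The first index attaining it is $-\ell$, so only the Dirac operator remains, in agreement with \cite[Section 8]{CD}.
\end{remark}

\section{The translation principle}\label{sectrans}

The constructions of Section \ref{prel} apply to $\mg$ as well. On $\hat F_jZ$ we write $x=\hat y-j$.

\begin{lemma}\label{filt}
The module $\hat E\otimes N_a(X)$ has a natural filtration whose quotients, from bottom to top, are
\[
N_{a+1}(X),\qquad N_a(E\otimes X),\qquad N_{a-1}(X).
\]
The operator $\hat y$ acts on them by $a+\frac12$, by $N_a(y)$ and by $\frac12-a$, respectively.
\end{lemma}

\begin{proof}
The filtration is induced from $\mC v_+\subset\mC v_+\oplus E\subset\hat E$. The Casimir element of $\mg$ acts on $N_a(X)$ by $N_a(C_X)+a^2-M^2/4$, which gives the action of $\hat y$.
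\end{proof}

Let $X\neq0$ and $Y$ be admissible, and let $\phi:N_a(X)\to N_b(Y)$ be injective on $X$, with image $Z$. Lemma \ref{corner} and \eqref{hatomega} bound $\vp_j(Z)$ from below, and Lemma \ref{filt} bounds it from above:
\begin{equation}\label{ineq}
\vp_j(X)+[j=a+\hf]-[j=a-\hf]\;\le\;\vp_j(Z)\;\le\;\vp_j(Y)+[j=b+\hf]+[j=\hf-b].
\end{equation}
We call $j$ \emph{regular} for $(a,b)$ if $j\notin\{\pm(a-\frac12),\pm(b+\frac12)\}$, and we put
\[
\alpha_j=[j=a+\hf],\qquad\qquad\beta_j=[j=\hf-b].
\]

\begin{lemma}\label{trans}
Let $W$ be simple, let $X\ne0$ be a finite sum of simple modules, and let $\phi:N_a(X)\to N_b(W)$ be injective on $X$. If $j$ is regular, every simple summand $V$ of $X$ satisfies
\[
\vp_j(V)+\alpha_j=\vp_j(W)+\beta_j=:r ,
\]
and $x^{r-1}\hat F_j\phi\ne0$ if $r>0$. If $\vp_j(X)$ and $\vp_j(W)$ are positive, this map induces a morphism
\[
\phi_j:N_a(I_jX)\to N_b(I_jW)
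\]
which is injective on $I_jX$.
\end{lemma}

\begin{proof}
Apply \eqref{ineq} to the restriction of $\phi$ to $N_a(V)$, and to its transpose from Lemma \ref{dict}. This gives the equality and shows that $\vp_j(Z)=r$, whence $x^{r-1}\hat F_j\phi\neq0$.

By regularity, $\hat F_jN_a(X)$ maps onto $N_a(F_jX)$, with kernel killed by $x^{\alpha_j}$. So $x^{r-1}$ factors through the quotient $N_a(I_jX)$. Similarly, $x^{\beta_j}$ maps $\hat F_jN_b(W)$ into its submodule $N_b(F_jW)$. So $x^{r-1}$ maps it into $N_b(I_jW)$. Since $\hat F_j\phi$ commutes with $x$, this defines $\phi_j$.

Let $\hat A$ be the coefficient of $(u-j)^{-r}$ in $\hat G(u)$. For $p\in F_jX$ we have $\phi_j(A_jp)=(1\otimes\phi)\hat Ap$. By Lemma \ref{corner}, the component of this vector in $E\otimes\phi(X)$ is a non-zero multiple of $(1\otimes\phi)A_jp$. Hence $\phi_j$ is injective on $I_jX$.
\end{proof}

For $i\notin\{0,\pm\frac12\}$, Theorem \ref{first} shows that $I_i$ and $I_{-i}$ are mutually inverse partial bijections on the simple modules. The map $I_i$ lowers $\vp_i$ by one and raises $\vp_{-i}$ by one. We write
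\[
\overline V=I_i^{\,\vp_i(V)}(V)
\]
for the last module in the string through $V$. It satisfies $F_i\overline V=0$, and $V$ is determined by $\overline V$ and $\vp_i(V)$.

\begin{theorem}\label{reduction}
Let $V,W$ be simple, let $b-a\ge2$ be an integer, and let $i\notin\{0,\pm\frac12\}$ satisfy
\[
i=a+\hf\ \text{ and }\ a+b\neq-1,\qquad\text{or}\qquad i=\hf-b\ \text{ and }\ a+b\neq1 .
\]
With $\alpha=\alpha_i$ and $\beta=\beta_i$ we have
\[
h(V,a;W,b)=\big[\vp_i(V)+\alpha=\vp_i(W)+\beta\big]\;h(\overline V,a+\alpha;\overline W,b-\beta).
\]
\end{theorem}

\begin{proof}
The hypotheses imply that $\pm i$ are regular, that $\alpha+\beta\ge1$ and that $\alpha_{-i}=\beta_{-i}=0$. By Lemma \ref{trans} we may assume that $\vp_i(V)+\alpha=\vp_i(W)+\beta=r\ge1$. We construct linear injections in both directions.

If $r\ge2$, the map $\phi\mapsto\phi_i$ is injective and replaces $(V,W,r)$ by $(I_iV,I_iW,r-1)$. If $r=1$, Lemma \ref{filt} gives $\hat F_iN_a(V)=N_{a+\alpha}(\overline V)$ and $\hat F_iN_b(W)=N_{b-\beta}(\overline W)$, and $\phi\mapsto\hat F_i\phi$ is injective. This proves the inequality $\le$.

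Conversely, let $\psi:N_{a+\alpha}(\overline V)\to N_{b-\beta}(\overline W)$ be non-zero, with image $Z$. Lemma \ref{filt} shows that $\hat F_i$ kills the source of $\psi$, so $\vp_i(Z)=0$. We compute the order of $\hat\omega$ at $-i$ from \eqref{hatomega}, once on the source and once on the target. Then \eqref{order} gives
\begin{equation}\label{q}
q:=\vp_{-i}(Z)=\vp_{-i}(\overline V)+\alpha=\vp_{-i}(\overline W)+\beta\ \ge1 .
\end{equation}
In particular $x^{q-1}\hat F_{-i}\psi\neq0$. We locate this map with Lemma \ref{filt}.

If $\alpha=1$, the module $\hat F_{-i}N_{a+1}(\overline V)$ has the submodule $N_{a+1}(F_{-i}\overline V)$, which is killed by $x^{q-1}$, and the quotient is $N_a(\overline V)$. If $\alpha=0$, then $x^{q-1}$ factors through $N_a(I_{-i}\overline V)$. If $\beta=1$, the module $\hat F_{-i}N_{b-1}(\overline W)$ has the submodule $N_b(\overline W)$, and $x^{q-1}$ kills the quotient $N_{b-1}(F_{-i}\overline W)$. If $\beta=0$, the image of $x^{q-1}$ is $N_b(I_{-i}\overline W)$.

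In every case we obtain a non-zero morphism
\[
N_a(I_{-i}^{1-\alpha}\overline V)\to N_b(I_{-i}^{1-\beta}\overline W)
\]
which depends linearly on $\psi$. These are the members of the two strings with $r=1$. Applying $\phi\mapsto\phi_{-i}$ a further $r-1$ times leads back to $V$ and $W$.
\end{proof}

\section{Operators of Laplace type}\label{seclap}

Theorem \ref{reduction} does not apply to the pair $(a,b)=(-1,1)$, which is that of the super Laplace operator. Here the answer involves the sign $\tau$.

\begin{definition}
\rm For a simple module $W$ we define $W^\dagger$ by induction on $\vp_{-1/2}(W)$. If $F_{-1/2}W=0$, we put $W^\dagger=W$ for $\tau(W)=1$ and $W^\dagger=0$ for $\tau(W)=-1$. Otherwise we choose a simple summand $U$ of $I_{-1/2}(W)$ and put
\[
W^\dagger=\begin{cases}W'&\text{if } I_{1/2}(U)\cong W\oplus W'\text{ with } W'\ne0,\\
I_{1/2}(U^\dagger)&\text{if } I_{1/2}(U)\cong W.\end{cases}
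\]
\end{definition}

\begin{theorem}\label{laplace}
The module $W^\dagger$ is zero or simple and does not depend on the choices. For simple $V$ we have $h(V,-1;W,1)=[V\cong W^\dagger]$.
\end{theorem}

\begin{proof}
Let $\cS(W)$ be the module of symmetric $t\in E\otimes E\otimes W$ with $(y_1+\frac12)t=\frac12et$, and let $\Sigma(W)$ be the sum of its simple submodules. By \eqref{sing} we have to prove $\Sigma(W)\cong W^\dagger$. We start with three observations.

(a) \emph{If $\tau(W)=1$, then $W$ embeds in $\Sigma(W)$.} The map $t=\Gamma_{-1/2}(W)$ is symmetric and $(y_1+y_2)t=0$. So \eqref{brauer} gives $et=(1+s)(y_1+\frac12)t$. Since $(y_1+\frac12)t$ is $0$ or $-\cup$, it is symmetric, and $et=2(y_1+\frac12)t$.

(b) \emph{If $I_{1/2}(U)=W\oplus W'$, then $W'$ embeds in $\Sigma(W)$.} Let $f:U\to F_{-1/2}W$ be the embedding. By \eqref{Ksym}, the module $(1\otimes f)W'$ consists of symmetric tensors. It is killed by $y_1+\frac12$. It is also killed by $\cap$, because $W'\not\cong W$.

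(c) \emph{If $X\subset\Sigma(W)$ has finite length and $j=\pm\frac12$, then all summands of $X$ have the same $\vp_j$ as $W$, and $I_j(X)$ embeds in $\Sigma(I_jW)$.} This is Lemma \ref{trans}.

If $F_{-1/2}W=0$, the defining equation reads $t=-\frac12\Gamma_{-1/2}(W)\cap t$. So $\cS(W)$ lies in the image of $\Gamma_{-1/2}(W)$, and it is non-zero only if this map is symmetric. Together with (a) this proves the theorem in this case.

Now let $F_{-1/2}W\ne0$ and argue by induction. We first show that $\Sigma(W)$ is zero or simple. If $I_{-1/2}(W)=U$ is simple, this follows from (c), which also shows that $\Sigma(U)=0$ implies $\Sigma(W)=0$. Otherwise $I_{-1/2}(W)=U_1\oplus U_2$, where $\tau(U_l)=1$ and $I_{1/2}(U_l)\cong W$ by Theorem \ref{first}. By (a) and induction, $\Sigma(U_l)\cong U_l$. For $X$ as in (c) we get $I_{-1/2}(X)\subset U_1\oplus U_2$. Hence every summand of $X$ is isomorphic to $W$, and there is at most one.

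Finally let $U$ be any summand of $I_{-1/2}(W)$. If $I_{1/2}(U)$ is not simple, (b) determines $\Sigma(W)$. If $I_{1/2}(U)\cong W$ and $U^\dagger\neq0$, then (c) embeds the non-zero module $I_{1/2}(U^\dagger)$ in $\Sigma(W)$. If $U^\dagger=0$, then $I_{-1/2}(W)=U$ and $\Sigma(W)=0$ by the previous paragraph.
\end{proof}

\section{Finite dimensional modules}\label{secfin}

The remaining mixed pairs can be handled for finite dimensional modules, because the three exceptional functors are very small on them.

\begin{lemma}\label{small}
A finite dimensional simple module $V$ satisfies $F_{1/2}^2V=F_{-1/2}^2V=0$ and $\vp_0(V)\le1$.
\end{lemma}

\begin{proof}
The module $V$ is a quotient of a module $P$ induced from a finite dimensional simple module $V_0$ of $\mk_{\bar0}=\mathfrak{so}(m)\oplus\mathfrak{sp}(2n)$. Let $D_0$ be the Weyl denominator of $\mk_{\bar0}$, and let $D_1=\prod(e^{\zeta/2}+e^{-\zeta/2})$, where $\zeta$ runs over the positive odd roots. The Verma module $\Delta_\xi$ with highest weight $\xi-\rho$ has character $e^\xi D_1/D_0$, and $P$ has character $D_1^2\operatorname{ch}V_0$. So in the Grothendieck group of category $\cO$ the class of $P$ is a finite sum $\sum n_\xi[\Delta_\xi]$, with $\sum n_\xi e^\xi=D_0D_1\operatorname{ch}V_0$. This sum is alternating under the Weyl group of $\mk_{\bar0}$.

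The functor $F_j$ sends $[\Delta_\xi]$ to the sum of the classes $[\Delta_{\xi+\nu}]$, over the weights $\nu$ of $E$ with $(\xi,\nu)+\frac12(\nu,\nu)=j$. This rule commutes with the Weyl group. We evaluate it on the alternating sum over the orbit of a weight $\xi$ which lies on no wall.

For $j=\frac12$ the rule changes a symplectic coordinate from $\pm1$ to $0$, which contributes nothing, or an orthogonal coordinate from $0$ to $\pm1$. At most one orthogonal coordinate of $\xi$ is zero, so $F_{1/2}^2P=0$. Thus $F_{1/2}^2$ kills all finite dimensional modules, and by \eqref{adj} so does $F_{-1/2}^2$.

For $j=0$ the rule changes the sign of a coordinate $\pm\frac12$, and for odd $m$ it may also leave $\xi$ fixed. There is at most one such orthogonal and one such symplectic coordinate. For even $m$ the symplectic coordinates are integers, so $F_0$ kills some of the alternating sums and acts as an involution on the others. For odd $m$ each sign change contributes $-1$, so $F_0$ multiplies each sum by $1$, $0$ or $-1$. Hence $F_0^3P$ and $F_0P$ have the same character, and $\dim F_0^NV$ is bounded in $N$.

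On the other hand, $y^tF_0V/y^{t+1}F_0V$ maps onto $I_0(V)$ for each $t<\vp_0(V)$, and $\vp_0(I_0V)=\vp_0(V)$. So $\dim F_0^NV\ge\vp_0(V)^N$, which forces $\vp_0(V)\le1$.
\end{proof}

\begin{theorem}\label{mixed}
Let $V,W$ be finite dimensional and simple.
\begin{enumerate}
\item[(i)] The module $F_0W$ is zero or simple, and
\[
h(V,-\hf;W,\tfrac32)=[F_0V=0]\;h(V,\hf;F_0W,\tfrac32).
\]
\item[(ii)] We have $h(V,-1;W,2)=0$ unless $F_{1/2}V=F_{-1/2}V=0$ and $\vp_{-1/2}(W)=1$. In that case $F_{-1/2}W$ is semisimple and
\[
h(V,-1;W,2)=h(V,0;F_{-1/2}W,2)-[\tau(V)=-1]\;h(V,1;W,2)\ \le1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A non-zero operator forces $\vp_0(W)=\vp_0(V)+1$ by Lemma \ref{trans}, and so $F_0V=0$ by Lemma \ref{small}. If $F_0V=0$, Lemma \ref{filt} gives $\hat F_0N_{1/2}(V)=N_{-1/2}(V)$ and $\hat F_0N_{3/2}(W)=N_{3/2}(F_0W)$. Now apply \eqref{adj} for $\mg$.

(ii) A non-zero operator forces $\vp_{-1/2}(W)=\vp_{-1/2}(V)+1$ and $\vp_{1/2}(W)=\vp_{1/2}(V)$. Then $W$ embeds in $F_{1/2}W'$ for a summand $W'$ of $I_{-1/2}(W)$. So $F_{1/2}W=0$ by Lemma \ref{small}, and hence $F_{1/2}V=0$. If $F_{-1/2}V\ne0$, Lemma \ref{trans} gives a non-zero operator of the same type with such a $W'$ as target. This would imply $F_{-1/2}W'\ne0$, contradicting Lemma \ref{small}.

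Now assume the stated conditions. Again $F_{1/2}W=0$, and $F_{-1/2}W=I_{-1/2}(W)$. Put $Y=\hat F_{1/2}N_0(V)$. Lemma \ref{filt} and \eqref{adj} give $\hat F_{-1/2}N_{\pm1}(V)=N_0(V)$, as well as
\[
0\to N_1(V)\to Y\to N_{-1}(V)\to0,\qquad \dim\Hom(Y,N_2(W))=h(V,0;F_{-1/2}W,2).
\]

Let $\tau(V)=-1$. By \eqref{adj} there is a non-zero morphism $Y\to N_1(V)$. It does not factor through $N_{-1}(V)$, because $V^\dagger=0$. So the sequence splits, and the formula follows.

Let $\tau(V)=1$. The sequence shows that the left-hand side of the formula is at most the right-hand side. Conversely, let $\psi:N_0(V)\to N_2(W')$ be non-zero, with image $Z$, where $W'$ is a summand of $F_{-1/2}W$. By \eqref{order} and \eqref{hatomega}, $\hat\omega$ has a double pole at $\frac12$. Hence $\vp_{1/2}(W')\ge\vp_{1/2}(Z)\geq2$. Theorem \ref{first} now gives $\vp_{1/2}(W')=2$ and $\tau(W)=1$, and therefore $F_{-1/2}W=W'$ and $I_{1/2}(W')\cong W$. The non-zero map $x\hat F_{1/2}\psi$ kills $N_1(V)$ and has its image in $N_2(W)$. This proves the opposite inequality.

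Finally, the embedding $W\subset F_{1/2}W'$ and \eqref{adj} give $h(V,-1;W,2)\le h(V,0;W',2)$. This is at most $1$ by Theorem \ref{reduction} with $i=-\frac32$ and equation \eqref{fegan}.
\end{proof}

\section{The classification}\label{secmain}

We can now combine the previous sections. Operators of order zero are given by Schur's lemma, so we assume that $b-a$ is a positive integer.

\begin{theorem}\label{main}
Let $V$ and $W$ be simple $\osp(m|2n)$-modules. Apply Theorem \ref{reduction} to $h(V,a;W,b)$ as long as its hypotheses on $(a,b)$ can be met.
\begin{enumerate}
\item[(i)] If $(a,b)$ is not mixed, the process ends at a pair of order one or at $(-1,1)$, where \eqref{fegan} and Theorem \ref{laplace} give the value. In particular $h(V,a;W,b)\le1$. For given $W,a,b$ it is non-zero for at most one $V$ if $ab\neq0$, and for at most two if $ab=0$.
\item[(ii)] If $(a,b)$ is mixed, the process ends at one of the pairs
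\[
(-\hf,\tfrac32),\qquad(-1,2),\qquad(-\tfrac32,\hf),\qquad(-2,1).
\]
For finite dimensional $V$ and $W$ the value is then given by Theorem \ref{mixed}, part (i) above and the identity $h(V,a;W,b)=h(W^*,-b;V^*,-a)$. Again $h(V,a;W,b)\le1$.
\end{enumerate}
For highest weight modules, all modules and numbers which occur are computed by Theorem \ref{hw}.
\end{theorem}

\begin{proof}
Each step lowers the order by one, or by two if $a+b=0$. Let $b-a\ge2$. The first alternative in Theorem \ref{reduction} is unavailable only if $a\in\{-1,-\frac12,0\}$ or $a+b=-1$. The second is unavailable only if $b\in\{0,\frac12,1\}$ or $a+b=1$. Both fail exactly for $(-1,1)$ and the four pairs in (ii).

The steps preserve the property of being mixed, and also that of not being mixed. A pair which is not mixed can reach $(0,1)$ or $(-1,0)$ only if $ab=0$. As $V$ is determined by $\overline V$ and $\vp_i(V)$, the bound on the number of modules $V$ follows from Theorems \ref{first} and \ref{laplace}. The steps also preserve finite dimensionality, and the identity in (ii) is Lemma \ref{dict}.
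\end{proof}

When the reduction avoids the exceptional values, the existence criterion takes a closed form.

\begin{corollary}
Let $k=b-a$ and assume that $2a\notin\mZ$, or $a>0$, or $b\le0$. For a simple module $V$ put $V_0=V$, and let $V_l$ be the last module in the $I_{a+l-1/2}$-string through $V_{l-1}$, for $0<l<k$. There is a non-zero invariant operator of order $k$ from $\cE(V,a)$ to functions with values in a simple module if and only if $\vp_{1/2-b}(V_{k-1})>0$.
\end{corollary}

\begin{proof}
For $k=1$ this is \eqref{fegan}. For $k\ge2$ we use Theorem \ref{reduction} with $i=a+\frac12$, where $\beta=0$. Suppose that $h(V_1,a+1;W',b)\neq0$ with $W'$ simple. Inequality \eqref{ineq} for the transposed operator gives $\vp_i(W')=0$. Then \eqref{q} gives $\vp_{-i}(W')=\vp_{-i}(V_1)+1>\vp_i(V)$. So $W'=\overline W$ for exactly one $W$ with $\vp_i(W)=\vp_i(V)+1$, and the claim follows by induction.
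\end{proof}

The case left open is that of infinite dimensional modules at the four pairs in Theorem \ref{main}(ii). The formulas of Theorem \ref{mixed} do not extend to it unchanged. Take $M=0$ and the spinor module $\mS$ of Remark \ref{spinor}. The vector $v_1\otimes v_1\otimes1_\lambda$, with $v_1$ even, satisfies \eqref{sing} for $b=\frac32$. So the module of solutions has a simple submodule $V$, and $h(V,-\frac12;\mS,\frac32)\neq0$. By Lemma \ref{trans} we have $\vp_0(V)=1$, which cannot happen in Theorem \ref{mixed}(i).

\end{document}
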